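\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\nul}{{\bf 0}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\td}{{\mathbb T}^d}
\newcommand{\h}{\widehat}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cM}{{\cal M}}
\newcommand{\gp}{{\mathfrak p}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\begin{center}
{\LARGE\bf Which Refinable Functions Generate\\[2mm]
Compactly Supported Tight Wavelet Frames?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\begin{abstract}
For an arbitrary matrix dilation in dimension $d\ge2$, we find a necessary and
sufficient condition for a refinable function to generate a compactly supported
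tight wavelet frame. No stability is assumed, and the condition is checked by
finite-dimensional linear algebra. Whenever it holds, a frame with the largest
possible number of vanishing moments is constructed. In contrast to the univariate
case, there are arbitrarily smooth compactly supported scaling functions on the plane
whose multiresolution analysis contains no compactly supported tight wavelet frame.
\end{abstract}

\subsection*{1. Introduction}

A compactly supported tight wavelet frame is usually derived from a refinable function
$\phi$. One looks for wavelets which are finite linear combinations of the functions
$\phi(M\cdot+k)$ and have many vanishing moments, since vanishing moments provide
approximation order \cite[Theorem~4]{Sk}. B.~Han \cite{H03} and M.~Skopina \cite{Sk}
showed that, for every dilation $M$, any number of vanishing moments can be reached with a
specially designed $\phi$. Their results leave open which refinable functions admit such
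a frame at all.

In one variable, stability of the shifts of $\phi$ is sufficient \cite{CHS} (see also
\cite{DHRS}); the proof relies on the Riesz lemma. In several variables, the Unitary
Extension Principle \cite{RS} requires a certain polynomial to be a sum of squares
\cite{LS,CPSS}. Non-negativity of this polynomial is enough for $d=2$ and is not enough for
$d=3$ \cite{CPSS}. These results concern one particular way of constructing frames, and do
not tell whether a frame exists when this way fails. For general classes of refinable
functions, many vanishing moments were obtained by allowing rational masks \cite{LS,HLO}
or minus signs in the frame decomposition \cite{DH}.

Our aim is a complete answer. Let $T$ be the transition operator of $\phi$. We prove
(Theorem~\ref{main}) that for $d\ge2$ the function $\phi$ generates a compactly supported
tight frame if and only if
\begin{equation}
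T^j\bigl(|1-T^q1|^2\bigr)\longrightarrow0\qquad(j\to\infty)
\label{crit}
\end{equation}
for some positive integer $q$. It suffices to try one explicitly given $q$, so this is
a finite test. If it is passed, the number of vanishing moments can be made equal to the
order of sum rules of the mask, which is best possible. For a multiresolution analysis (MRA) on the plane,
the test reduces to the values of the mask at finitely many points (Theorem~\ref{cyc}). It can fail for
arbitrarily smooth $\phi$, and there are examples where no compactly supported tight frame
can be found in any space of the MRA (Theorem~\ref{none}). We consider one scaling
function, and we do not try to minimize the number of wavelets.

Several ingredients come from earlier work. The inequality for $1/\Theta$ in Section~2 and
its relation to the transition operator appear in \cite{CHS} for $d=1$; for $d>1$ this
inequality is used in \cite{LS,HLO}. The role of cycles was discovered by A.~Cohen
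\cite{Co}. Fixed points of $T$, and the connection of its invariant sets with subtori,
were studied in \cite{CR,CCR}. The idea of creating a square factor and applying
Dritschel's theorem to the strictly positive remainder is taken from \cite[Section~4]{Sk}.

\medskip
We fix the following notation. $M$ is a $d\times d$ integer matrix whose eigenvalues exceed
$1$ in modulus, and $m=|\det M|$. The star denotes the conjugate transpose, $(x,y)$ is the
inner product in $\rd$, $\td=\rd/\zd$, and $\Gamma={M^*}^{-1}\zd/\zd$. The vectors
$s_0,\dots,s_{m-1}$ represent the cosets of $\zd$ modulo $M\zd$. The ring of trigonometric
polynomials (briefly, polynomials) is denoted by $\cR$. It is a Noetherian unique
factorization domain, whose units are the non-zero multiples of the monomials
$e_k(x)=e^{2\pi i(k,x)}$. We write $\sigma f(x)=f(M^*x)$, so that $\sigma e_k=e_{Mk}$.
Estimates $O(|x|^n)$ refer to $x\to\nul$.

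A refinable function is a compactly supported $\phi\in L_2(\rd)$ such that
$\h\phi(\nul)=1$ and
$$
\h\phi(M^*x)=m_0(x)\h\phi(x)
$$
with a mask $m_0\in\cR$. Then $m_0(\nul)=1$, the function $\h\phi$ is entire, and it tends
to zero at infinity in $\rd$. The {\em order of sum rules} is the largest integer $n\ge0$
such that $m_0(x+\gamma)=O(|x|^n)$ for all $\gamma\in\Gamma\setminus\{\nul\}$. The letter $n$
always has this meaning. The {\em transition operator} acts on functions on $\td$ by
$$
Tf(x)=\sum_{y\in\td,\ M^*y=x}|m_0(y)|^2f(y).
$$
It preserves $\cR$, it is positive, and
\begin{equation}
T^j(g\,\sigma^jf)=f\,T^jg,\qquad |T^jf|^2\le T^j1\cdot T^j|f|^2.
\label{Tprop}
\end{equation}
The polynomial $\Phi(x)=\sum_{k\in\zd}|\h\phi(x+k)|^2$ satisfies $T\Phi=\Phi$. Stability
of the shifts of $\phi$ means that $\Phi$ has no zeros.

Given $\psi^{(1)},\dots,\psi^{(r)}\in L_2(\rd)$, set
$\psi^{(\nu)}_{jk}=m^{j/2}\psi^{(\nu)}(M^j\cdot+k)$, $j\in\mathbb Z$, $k\in\zd$. This system
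is a tight frame if $\sum|\langle f,\psi^{(\nu)}_{jk}\rangle|^2=\|f\|^2$ for all
$f\in L_2(\rd)$. It is known (\cite{Bo}, see also \cite{H97,RS}) that this happens if and only
if, for almost all $x$,
\begin{gather}
\sum_{\nu=1}^r\sum_{j\in\mathbb Z}|\h\psi^{(\nu)}({M^*}^jx)|^2=1,
\label{t1}\\
\sum_{\nu=1}^r\sum_{j\ge0}\h\psi^{(\nu)}({M^*}^jx)
\overline{\h\psi^{(\nu)}({M^*}^j(x+s))}=0,\qquad s\in\zd\setminus M^*\zd.
\label{t2}
\end{gather}

\begin{defi}
A refinable function $\phi$ {\em generates a compactly supported tight frame} if there are
$m_1,\dots,m_r\in\cR$ such that $\{\psi^{(\nu)}_{jk}\}$ is a tight frame, where
$\h\psi^{(\nu)}(M^*x)=m_\nu(x)\h\phi(x)$.
\end{defi}

No extension principle is presupposed in this definition. As in \cite{Sk}, vanishing
moments are counted from zero.

\begin{defi}
The system $\{\psi^{(\nu)}_{jk}\}$ has {\em $VM^{N}$ property} if
$\h\psi^{(\nu)}(x)=O(|x|^{N+1})$ for $\nu=1,\dots,r$.
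\end{defi}

\subsection*{2. What does a tight frame require of the mask?}

Let $a_\nu(x)$ denote the row $(m_\nu(x+\gamma))_{\gamma\in\Gamma}$. The Oblique Extension
Principle \cite{CHS,DHRS} is based on the identity
\begin{equation}
{\rm diag}\bigl(\Theta(x+\gamma)\bigr)_{\gamma\in\Gamma}
=\Theta(M^*x)\,a_0^*(x)a_0(x)+\sum_{\nu=1}^ra_\nu^*(x)a_\nu(x).
\label{oep}
\end{equation}
Every tight frame generated by $\phi$ satisfies it with a measurable $\Theta$
\cite{RS,DHRS}. The point of the next theorem is that in several variables $\Theta$ has to
be a polynomial.

\begin{theo}
Let $d\ge2$, and let $\phi$ generate a compactly supported tight frame with wavelet masks
$m_1,\dots,m_r$. Then (\ref{oep}) holds with a non-negative $\Theta\in\cR$ such that
$\Theta(\nul)=1$ and
\begin{equation}
T(1/\Theta)\le1/\Theta\quad\mbox{almost everywhere}.
\label{super}
\end{equation}
The frame does not have $VM^n$ property.
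\label{nec}
\end{theo}

{\tt Proof.} Consider the periodic function
\begin{equation}
\Theta(x)=\sum_{\nu=1}^r\sum_{j\ge0}|m_\nu({M^*}^jx)|^2\prod_{0\le i<j}|m_0({M^*}^ix)|^2.
\label{fund}
\end{equation}
We have $\Theta(x)|\h\phi(x)|^2=\sum_\nu\sum_{j\ge1}|\h\psi^{(\nu)}({M^*}^jx)|^2$. Since
$\h\phi\ne0$ almost everywhere, (\ref{t1}) shows that $\Theta$ is finite almost everywhere
and that $\Theta({M^*}^{-i}x)\to1$ as $i\to\infty$ for almost all $x$. The diagonal entries
of (\ref{oep}) follow from (\ref{fund}). For $\gamma\in\Gamma\setminus\{\nul\}$, write
(\ref{t2}) at the point $M^*x$ with $s=M^*\gamma$, and divide it by
$\h\phi(x)\overline{\h\phi(x+\gamma)}$. This gives
\begin{equation}
\sum_{\nu=1}^rm_\nu(x)\overline{m_\nu(x+\gamma)}
+\Theta(M^*x)\,m_0(x)\overline{m_0(x+\gamma)}=0,
\label{cross}
\end{equation}
and the translates of (\ref{cross}) are the remaining entries of (\ref{oep}).

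By (\ref{cross}), $\sigma\Theta$ coincides almost everywhere with a ratio of polynomials.
By the diagonal of (\ref{oep}), the same is true for $\Theta$. Write $\Theta=P/Q$ with
coprime $P,Q\in\cR$, and set $P_\gamma=P(\cdot+\gamma)$, $Q_\gamma=Q(\cdot+\gamma)$. Let
$\pi\in\cR$ be irreducible, and let $\Gamma'$ consist of those $\gamma$ for which $\pi$
divides $Q_\gamma$. The right-hand side of (\ref{oep}) is a polynomial matrix plus
$\sigma P/\sigma Q$ times a polynomial matrix of rank one. Hence each of its minors belongs to
$(\sigma Q)^{-1}\cR$. In particular, this is true for
$\prod_{\gamma\in\Gamma'}P_\gamma/Q_\gamma$, where the numerator is not divisible by $\pi$.
So the multiplicity of $\pi$ in $\sigma Q$ is at least its multiplicity in
$\prod_{\gamma\in\Gamma}Q_\gamma$. Therefore $\prod_{\gamma\in\Gamma}Q_\gamma$ divides
$\sigma Q$.

For $f\in\cR\setminus\{0\}$ and $y\in\rd$, let $w(f,y)$ be the maximum of $(k-k',y)$ over
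all $k,k'$ in the spectrum of $f$. Widths add up when polynomials are multiplied, and
$w(\sigma Q,y)=w(Q,M^*y)$. Thus $m\,w(Q,y)\le w(Q,M^*y)$, whence
$$
w(Q,y)\le m^{-j}w(Q,{M^*}^jy)\le Cm^{-j}\|{M^*}^j\|\,|y|.
$$
As $d\ge2$, every eigenvalue of $M$ is less than $m$ in modulus, and the right-hand side tends to
zero. So $Q$ is a unit, $\Theta\in\cR$, and $\Theta(\nul)=1$.

By (\ref{oep}), the matrix ${\rm diag}(\Theta(x+\gamma))-\Theta(M^*x)a_0^*a_0$ is
non-negative. Its quadratic form at the vector with entries
$\overline{m_0(x+\gamma)}/\Theta(x+\gamma)$ equals $S-\Theta(M^*x)S^2$, where
$S=T(1/\Theta)(M^*x)$. This yields (\ref{super}). Finally, $VM^n$ property would give
$m_\nu(x)=O(|x|^{n+1})$ for $\nu\ge1$. By (\ref{cross}), the sum rules would then have order at least
$n+1$. $\Diamond$

\medskip
The assumption $d\ge2$ cannot be dropped. Let $d=1$, $M=2$, $z=e^{-2\pi ix}$, and
$$
m_0=\tfrac12(1+z)(1-z+z^2)^2,\qquad m_1=\tfrac32(1-z).
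$$
Here $\h\phi=\frac19(1+z+z^2)^2\,\h\chi_{[0,1]}$ and
$\psi=\frac13(\chi_{[0,3/2]}-\chi_{[3/2,3]})$. This $\psi$ generates a tight frame by the
Unitary Extension Principle for the masks $(1\pm z^3)/2$. But $\Theta=9/|1+z+z^2|^2$ has
poles.

\subsection*{3. Characterization in terms of the transition operator}

Choose a norm in $\rd$ for which $\theta:=\|M^{-1}\|<1$. If the spectra of $|m_0|^2$ and
$f$ lie in the balls of radii $\rho_0$ and $\rho$ centered at the origin, then the spectrum of $Tf$ lies in the
ball of radius $\theta(\rho_0+\rho)$. Hence, for every $\rho>\theta\rho_0/(1-\theta)$, the
polynomials with spectrum in the ball of radius $\rho$ form a finite-dimensional $T$-invariant
space, which every orbit $\{T^jf\}$, $f\in\cR$, eventually enters. Fix one such space $\cP$.
Let $\ell$ be the least common multiple of the orders of the roots of unity which are
eigenvalues of $T$ on $\cP$.

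Since each orbit in $\cR$ lies in a finite-dimensional space, all norms give the same notion
of convergence for it. Moreover, $T^jf\to0$ means that $f$ is a sum of root vectors for
eigenvalues of modulus less than $1$. In this case the convergence is geometric.

\begin{theo}
Let $d\ge2$, and let $\phi$ be a refinable function whose mask has sum rules of order $n$. The following
conditions are equivalent:

{\rm(a)} $\phi$ generates a compactly supported tight frame;

{\rm(b)} inequality (\ref{super}) holds for some non-negative $\Theta\in\cR$,
$\Theta\not\equiv0$;

{\rm(c)} relation (\ref{crit}) holds for some positive integer $q$;

{\rm(d)} relation (\ref{crit}) holds for $q=\ell$;

{\rm(e)} $n\ge1$, and $\phi$ generates a compactly supported tight frame with $VM^{n-1}$
property.
\label{main}
\end{theo}

By Theorem~\ref{nec}, the number of vanishing moments in (e) cannot be increased. Three
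lemmas are used in the proof. Set
$$
\cJ=\{f\in\cR:\ T^j|f|^2\to0\}.
$$
Thus (\ref{crit}) says that $1-T^q1\in\cJ$.

\begin{lem}
{\rm(i)} $\cJ$ is an ideal, $T\cJ\subset\cJ$, and all elements of $\cJ$ vanish at the origin.

{\rm(ii)} Suppose that $\sup_j\|T^j1\|_\infty<\infty$. Then for every $f\in C(\td)$ the means
$\frac1N\sum_{j<N}T^jf$ converge uniformly to a polynomial $\Pi f\in\cP$, and
$T\Pi f=\Pi Tf=\Pi f$. The functional $\lambda(f)=\int_{\td}\Pi f$ is a positive measure, and
$\cJ$ consists of the polynomials which vanish on its support $K$.
\label{lJ}
\end{lem}

{\tt Proof.} (i) $\cJ$ is an ideal because $T$ is positive,
$|f+g|^2\le2|f|^2+2|g|^2$, and $|fg|^2\le\|g\|_\infty^2|f|^2$. It is $T$-invariant because
$|Tf|^2\le\|T1\|_\infty T|f|^2$ by (\ref{Tprop}). Also, $T^j|f|^2(\nul)\ge|f(\nul)|^2$.

(ii) The norm of $T^j$ in $C(\td)$ is $\|T^j1\|_\infty$. For $f\in\cR$, the means converge by
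the finite-dimensional mean ergodic theorem. Their limit is fixed by $T$, so it belongs to
$\cP$. For continuous $f$, convergence follows by density, and $\Pi$ is clearly positive.
If $f\in\cJ$, then $\lambda(|f|^2)=0$, that is, $f=0$ on $K$. Conversely, if $f\in\cR$ and
$\lambda(|f|^2)=0$, then $\int T^j|f|^2\to0$ along a subsequence. Along this subsequence
$T^j|f|^2\to0$ uniformly. Since the powers of $T$ are bounded, the whole sequence tends to
zero. $\Diamond$

\medskip
The next lemma is a form of the known fact that invariant subvarieties of an expanding
endomorphism of a torus are translated subtori. We deduce it from the following theorem
\cite[Theorem~1.1]{ESS}. {\em Let $H$ be a finitely generated multiplicative subgroup of a
field of characteristic zero, and let $c_1,\dots,c_N$ be non-zero elements of the field.
Then the equation $c_1x_1+\dots+c_Nx_N=1$ has only finitely many solutions
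$(x_1,\dots,x_N)\in H^N$ for which no non-empty subsum of the left-hand side vanishes.}

\begin{lem}
Let $\gp\subset\cR$ be a prime ideal which is closed under complex conjugation, and let $q\ge1$
be such that $\sigma^qf\in\gp$ if and only if $f\in\gp$. Then every real-valued polynomial
which is invertible modulo $\gp$ is congruent to a constant modulo $\gp$.
\label{lprime}
\end{lem}

{\tt Proof.} Let $z^k$ denote the class of $e_k$ in the domain $\cR/\gp$. Set $B=M^q$ and
$\Lambda=\{k\in\zd:\ z^k\in\mathbb C\}$. Then $\Lambda$ is a subgroup, and
$B\Lambda\subset\Lambda$. If a positive power of $z^k$ is constant, then so is $z^k$, because
$\mathbb C$ is algebraically closed. Hence $\zd/\Lambda$ is torsion-free, and
$\zd=\Lambda\oplus\Lambda'$ for some lattice $\Lambda'$.

We claim that the elements $z^k$, $k\in\Lambda'$, are linearly independent over $\mathbb C$.
Otherwise, take a shortest linear relation and divide it by one of its terms. We get
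$\sum_{i=1}^Nc_iz^{k_i}=1$ with $k_i\in\Lambda'\setminus\{\nul\}$ and with no vanishing subsum.
The map $\sigma^q$ induces an injective endomorphism of $\cR/\gp$. So
$\sum_ic_iz^{B^jk_i}=1$ for every $j\ge0$, again with no vanishing subsum. By the quoted
theorem, applied in the field of fractions, $z^{B^jk_1}=z^{B^{j'}k_1}$ for some $j\ne j'$.
Hence $(B^j-B^{j'})k_1\in\Lambda$. The matrix $B^j-B^{j'}$ is non-singular and maps the
rational span of $\Lambda$ into itself, and therefore onto itself. So $k_1$ belongs to this span,
which is a contradiction.

Thus $\cR/\gp$ is the ring of Laurent polynomials with exponents in $\Lambda'$, and its
invertible elements are $cz^k$, $c\ne0$, $k\in\Lambda'$. If $cz^k$ is the class of a real-valued
polynomial, then conjugation gives $cz^k=\overline cz^{-k}$. Hence $k=\nul$. $\Diamond$

\begin{lem}
If (\ref{crit}) holds for some $q\ge1$, then $n\ge1$, and there exist real-valued $h,u\in\cR$ such
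that
$$
h\ge0,\qquad h(\nul)=1,\qquad Th=h,\qquad 1-uh\in\cJ.
$$
\label{lhu}
\end{lem}

{\tt Proof.} Set $f=1-T^q1\in\cJ$. Since $f(\nul)=0$, we have
$$
1=T^q1(\nul)\ge1+\sum_{\gamma\in\Gamma\setminus\{\nul\}}|m_0(\gamma)|^2,
$$
so $n\ge1$. Let $\tau_j=\|T^j1\|_\infty\ge1$. We know that $T^j|f|^2\le C^2\kappa^{2j}$ for some
$\kappa<1$. By (\ref{Tprop}),
$$
\tau_{j+q}\le\tau_j+\|T^jf\|_\infty\le\tau_j(1+C\kappa^j).
$$
Hence the sequence $\tau_j$ is bounded, and Lemma~\ref{lJ}(ii) applies.

Set $h_1=\Pi1$. Then $h_1\ge0$, $Th_1=h_1$, and $h_1(\nul)\ge1$. Since $T^jf\in\cJ$ for all $j$,
the sequence $T^j1$ is $q$-periodic on $K$. So $h_1=\frac1q\sum_{j<q}T^j1\ge\frac1q$ on $K$.

Consider the real-valued $g\in\cR$ such that $T^qg=g$ on $K$. Such a $g$ coincides on $K$ with
$T^{jq}g$ for every $j$, and therefore with an element of $\cP$. So the restrictions of
these $g$ to $K$ form a finite-dimensional space. This space is closed under squaring. Indeed, on $K$ we
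have $g^2=(T^qg)^2\le T^q1\cdot T^q(g^2)=T^q(g^2)$, while $\lambda(T^q(g^2)-g^2)=0$.

It follows that $h_1,h_1^2,h_1^4,\dots$ are linearly dependent on $K$. Thus $h=h_1/h_1(\nul)$ takes
finitely many values on $K$, all of them positive. By interpolation, there is a real
algebraic polynomial $p$ such that $hp(h)=1$ on $K$. Take $u=p(h)$. $\Diamond$

\medskip
{\tt Proof of Theorem~\ref{main}.} The implication (a)$\Rightarrow$(b) is contained in
Theorem~\ref{nec}. The implications (d)$\Rightarrow$(c) and (e)$\Rightarrow$(a) are trivial,
and (c)$\Rightarrow$(e) is proved in Section~4.

(c)$\Rightarrow$(d). The class of $1$ in $\cP/(\cP\cap\cJ)$ is fixed by $T^q$. Hence it is a sum
of eigenvectors of $T$ whose eigenvalues are roots of unity. These are also eigenvalues of
$T$ on $\cP$, so the class of $1$ is fixed by $T^\ell$.

(b)$\Rightarrow$(c). Almost everywhere,
$T^j1\le\|\Theta\|_\infty T^j(1/\Theta)\le\|\Theta\|_\infty/\Theta$. So the polynomials
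$T^j1\in\cP$ are uniformly bounded on some open set, and hence on $\td$. Thus
Lemma~\ref{lJ}(ii) applies.

For $t>0$, set $h_t=\Pi\bigl(1/(\Theta+t)\bigr)\in\cP$. By (\ref{super}), $h_t\le1/\Theta$ almost
everywhere. As $t$ decreases to $0$, the polynomials $h_t$ increase and stay bounded in $\cP$. So they
converge to some $h\in\cP$, and $h\ge0$, $Th=h$, $\Theta h\le1$. Apply $\lambda$ to the identity
$$
\frac{1-\Theta h}{\Theta+t}=\frac1{\Theta+t}-h+\frac{th}{\Theta+t}.
$$
This gives
$$
0\le\frac{\lambda(1-\Theta h)}{\|\Theta\|_\infty+t}\le
\int_{\td}(h_t-h)+t\|h\|_\infty\int_{\td}h_t\longrightarrow0\qquad(t\to0).
$$
Therefore
\begin{equation}
1-\Theta h\in\cJ.
\label{unit}
\end{equation}

In particular, $h>0$ on $K$. By (\ref{Tprop}) and the invariance of $\lambda$ under $T$, we have
$\lambda(h|\sigma f|^2)=\lambda(h|f|^2)$. Hence $\sigma f\in\cJ$ if and only if $f\in\cJ$. The
ideal $\cJ$ is proper and radical by Lemma~\ref{lJ}, so it is the intersection of its minimal
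primes $\gp_1,\dots,\gp_N$. It is also the intersection of the prime ideals
$\sigma^{-1}\gp_i=\{f:\sigma f\in\gp_i\}$. Each $\gp_i$ contains one of the latter ideals, and
equals it by minimality. Consequently $\sigma^{-1}$ permutes $\gp_1,\dots,\gp_N$, and there is
$q\ge1$ such that $\sigma^{-q}\gp_i=\gp_i$ for all $i$.

Each $\gp_i$ is closed under conjugation. To see this, take $g\notin\gp_i$ which belongs to all
the other minimal primes. If $f\in\gp_i$, then $fg\in\cJ$. Hence $\overline fg\in\cJ$, and
$\overline f\in\gp_i$.

By (\ref{unit}) and Lemma~\ref{lprime}, $h$ is congruent to a constant modulo each $\gp_i$.
Then $\sigma^qh$ is congruent to the same constant, and so $\sigma^qh-h\in\cJ$. Modulo $\cJ$ we
now have $1\equiv\sigma^q(h\Theta)\equiv h\,\sigma^q\Theta$. Applying $T^q$ and using
(\ref{Tprop}), we obtain
$$
T^q1\equiv\Theta\,T^qh=\Theta h\equiv1\pmod{\cJ}.\quad\Diamond
$$

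As an illustration, suppose that $T1\le1$, which is necessary for the Unitary Extension
Principle. Then $T^j|1-T1|^2\le T^j1-T^{j+1}1\to0$, so (\ref{crit}) holds with $q=1$. Thus the
obstruction found in \cite{CPSS} belongs to that principle and not to the refinable function.

For a box spline, $M=2I_d$ and $m_0=\prod_i(1+e_{k_i})/2$. If $d$ of the directions $k_i$
form a basis modulo $2$, the product of the corresponding factors has $T1=1$, and so $T1\le1$ for
$m_0$. Otherwise $n=0$. Hence a box spline generates a compactly supported tight frame
exactly when its directions span $\zd$ modulo $2$. In this case it generates one with
$VM^{n-1}$ property, whether or not its shifts are stable.

\subsection*{4. Method for construction of tight frames with $VM^{n-1}$ property}

In this section we assume (c) and prove (e). The argument is valid for all $d\ge1$.

Each $f\in\cR$ has a unique row $\mu(f)=(\mu_0(f),\dots,\mu_{m-1}(f))$ of polyphase
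representatives in $\cR$, defined by
$$
f=\frac1{\sqrt m}\sum_{k=0}^{m-1}e_{s_k}\,\sigma\mu_k(f).
$$
Every polynomial row arises in this way. The matrix
$U(x)=\bigl(m^{-1/2}e_{s_k}(x+\gamma)\bigr)_{k,\gamma}$ is unitary, and
$(f(x+\gamma))_{\gamma}=\mu(f)(M^*x)\,U(x)$. For $g\in\cR$, let $[g]$ be the polynomial $m\times m$
matrix such that $\mu(fg)=\mu(f)[g]$ for all $f\in\cR$. Then
$$
[g](M^*x)=U(x)\,{\rm diag}\bigl(g(x+\gamma)\bigr)\,U^*(x).
$$
So the map $g\mapsto[g]$ preserves products and adjoints, $\|[g](x)\|\le\|g\|_\infty$, and
$[g]\ge(\min g)I_m$ for real-valued $g$. Set $A=\mu(m_0)$. Then $A[g]A^*=Tg$, and (\ref{oep}) is
equivalent to
\begin{equation}
\cM:=[\Theta]-\Theta A^*A=B^*B,
\label{poly}
\end{equation}
where $B$ is the matrix with rows $\mu(m_1),\dots,\mu(m_r)$. To find $B$ we use the
matrix form of Dritschel's theorem, and recall its short proof.

\begin{theo}{\rm\cite{Dr}}
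If a Hermitian matrix $H$ with entries in $\cR$ is positive definite at every point of
$\td$, then $H=Q^*Q$ for a rectangular matrix $Q$ with entries in $\cR$.
\label{drit}
\end{theo}

{\tt Proof.} Write the Fej\'er kernel of order $N$ as $|D_N|^2$, $D_N\in\cR$. For large $N$, let
$H_N$ be obtained from $H$ by dividing its Fourier coefficients by those of this kernel. Then
$H_N\to H$ uniformly, so $H_N>0$ for large $N$. Also
$H(x)=\int_{\td}|D_N(x-t)|^2H_N(t)\,dt$. The integrand is a polynomial in $t$, so the integral
equals the average over a fine enough uniform grid. $\Diamond$

\medskip
{\bf Step 1.} Take $h,u$ from Lemma~\ref{lhu}, and set $f_0=(1-uh)^n$. Let $W$ be the smallest
linear space which contains $f_0$ and is invariant under the maps
$f\mapsto\mu_k(m_0f)$, $k=0,\dots,m-1$. It is finite-dimensional, since these maps contract
large spectra in the same way as $T$ does. Let $F=(f_0,\dots,f_p)$ be a row spanning $W$, and let
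$\cI$ be the ideal generated by $W$.

Every $f\in W$ satisfies
\begin{equation}
f\in\cJ,\qquad f(x)=O(|x|^n).
\label{W}
\end{equation}
Indeed, this is true for $f_0$, because $1-uh\in\cJ$ vanishes at the origin. Further,
\begin{equation}
\sum_{k=0}^{m-1}|\mu_k(m_0f)|^2=T|f|^2,
\label{sq}
\end{equation}
and $f=O(|x|^n)$ implies $T|f|^2=O(|x|^{2n})$ by the sum rules. So (\ref{W}) passes from $f$ to
$\mu_k(m_0f)$. It follows that (\ref{W}) holds for all $f\in\cI$.

Since $A[fg]=\mu(m_0f)[g]$, the entries of $A[f]$ belong to $\cI$ whenever $f\in\cI$.

\medskip
{\bf Step 2.} Set
$$
G=h+\sum_{j=0}^\infty T^j(FF^*).
$$
By (\ref{W}), the series converges geometrically. By (\ref{sq}), its terms lie in the
finite-dimensional space spanned by the products $f\overline g$, $f,g\in W$. Hence $G\in\cR$ and
$G-h\in\cI$. At each zero of $h$ we have $f_0=1$. Therefore
\begin{equation}
G>0\ \mbox{ on }\td,\qquad G(\nul)=1,\qquad G-TG=FF^*.
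\label{G}
\end{equation}

\medskip
{\bf Step 3.} Set $\eps_0=(1-uG)^n$. Modulo $\cI$ this polynomial equals $f_0$, so
$\eps_0\in\cI$. Hence $A[\eps_0]=FL_0$ for some polynomial matrix $L_0$. Choose a real-valued
$w\in\cR$ uniformly close to $1/G$, and set
$$
\eta=1-wG,\qquad \eps=\eps_0\eta,\qquad L=L_0[\eta],\qquad \Theta=\frac{1-\eps^2}G.
$$
Since $G$ divides $1-\eps$, the function $\Theta$ is a polynomial. Moreover,
\begin{equation}
A[\eps]=FL,\qquad \eps(x)=O(|x|^n),\qquad \Theta(\nul)=1.
\label{eps}
\end{equation}
As $\|\eta\|_\infty\to0$, we have $\Theta\to1/G$ and $L\to0$ uniformly. Fix $w$ so that $\Theta>0$
and $[\Theta]-L^*L>0$ on $\td$.

\medskip
{\bf Step 4.} Set $Y=\Theta F^*A$. The matrix $\cM$ from (\ref{poly}) satisfies
\begin{equation}
\cM=\cM[G]\cM+\Theta\eps^2A^*A+(Y-L[\eps])^*(Y-L[\eps])+[\eps]\bigl([\Theta]-L^*L\bigr)[\eps].
\label{key}
\end{equation}
To check this, we use $\Theta G=1-\eps^2$ and $A[G]A^*=G-FF^*$:
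\begin{align*}
\cM[G]\cM&=[\Theta^2G]-\Theta[\Theta G]A^*A-\Theta A^*A[\Theta G]+\Theta^2(G-FF^*)A^*A\\
&=\cM-[\Theta\eps^2]-\Theta\eps^2A^*A+\Theta[\eps^2]A^*A+\Theta A^*A[\eps^2]-Y^*Y.
\end{align*}
By (\ref{eps}), $\Theta A^*A[\eps^2]=Y^*L[\eps]$, and the preceding term is the adjoint of this one.
Completing the square gives (\ref{key}).

By Theorem~\ref{drit}, there are polynomial matrices $Q_1,Q_2,Q_3$ such that $[G]=Q_1^*Q_1$,
$\Theta=Q_2^*Q_2$, and $[\Theta]-L^*L=Q_3^*Q_3$. Then (\ref{poly}) holds with
$$
B=\begin{pmatrix}Q_1\cM\\ \eps\,Q_2A\\ Y-L[\eps]\\ Q_3[\eps]\end{pmatrix}.
$$

\medskip
{\bf Step 5.} Let $m_1,\dots,m_r$ be the polynomials whose polyphase rows are the rows of $B$,
and set $\h\psi^{(\nu)}(M^*x)=m_\nu(x)\h\phi(x)$.

These masks satisfy (\ref{oep}), and tightness follows by the usual telescoping. For $s\in\zd$, let
$\omega_s(x)=\Theta(x)\h\phi(x)\overline{\h\phi(x+s)}$. The diagonal of (\ref{oep}) gives
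$$
\sum_{\nu=1}^r\h\psi^{(\nu)}(M^*x)\overline{\h\psi^{(\nu)}(M^*(x+s))}
=\omega_s(x)-\omega_{M^*s}(M^*x).
$$
Note that $\omega_\nul(\nul)=1$ and $\sup_s|\omega_s(x)|\to0$ as $|x|\to\infty$. Taking $s=\nul$, we get
(\ref{t1}). In (\ref{t2}), the terms with $j\ge1$ add up to $\omega_s(x)$, and the term with $j=0$
equals $-\omega_s(x)$ by (\ref{cross}). So $\{\psi^{(\nu)}_{jk}\}$ is a tight frame.

It remains to count the vanishing moments. By (\ref{G}), (\ref{W}) and the sum rules,
$G(M^*x)=|m_0(x)|^2G(x)+O(|x|^{2n})$. By (\ref{eps}), $\Theta=1/G+O(|x|^{2n})$. Hence
$$
\sum_{\nu=1}^r|m_\nu(x)|^2=\Theta(x)-\Theta(M^*x)|m_0(x)|^2=O(|x|^{2n}).
$$
Thus the frame has $VM^{n-1}$ property, and the proof of Theorem~\ref{main} is complete. $\Diamond$

\subsection*{5. Does every MRA contain a compactly supported tight frame?}

Let $\phi\in L_2(\rd)$ be compactly supported, $\h\phi(\nul)=1$, and let $V_j$ be the closed span of the
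functions $\phi(M^j\cdot+k)$, $k\in\zd$. Assume that $V_0\subset V_1$. Recall \cite{BDR} that
$V_0$ consists of all $f\in L_2(\rd)$ such that $\h f=b\h\phi$ for a measurable periodic $b$. A
compactly supported element of $V_1$ need not have a polynomial mask, but this can be repaired by
changing the scaling function.

\begin{lem}
The space $V_0$ is generated by the shifts of a refinable function $\phi_0$ such that every compactly
supported $f\in V_0$ has the form $\h f=b\h\phi_0$, $b\in\cR$. The polynomial $\Phi$ associated with
$\phi_0$ has no zeros if $d=1$, and finitely many zeros in $\td$ if $d=2$.
\label{red}
\end{lem}

{\tt Proof.} The restrictions of the functions $\phi(\cdot+k)$ to $[0,1]^d$ span a
finite-dimensional space. Let $\{\chi_i\}$ be an orthonormal basis for it, extended by zero to $\rd$.
The shifts of the functions $\chi_i$ are orthonormal, and $\h\phi=c\sum_ip_i\h\chi_i$, where
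$c,p_i\in\cR$ and the $p_i$ have no common factor. Since $c(\nul)\ne0$, we may assume that
$c(\nul)=1$. Set $\h\phi_0=\sum_ip_i\h\chi_i$. Then $\phi_0$ is compactly supported and generates
$V_0$.

If $f\in V_0$ is compactly supported and $\h f=b\h\phi_0$, then $f$ has a finite expansion in the
shifts of the $\chi_i$. So $bp_i\in\cR$ for all $i$. The reduced denominator of $b$ divides every $p_i$,
whence $b\in\cR$. Taking $f=\phi_0(M^{-1}\cdot)$, we see that $\phi_0$ has a polynomial mask.
Finally, $\Phi=\sum_i|p_i|^2$. Polynomials without a common factor have no common zeros in one
variable, and finitely many in two. $\Diamond$

\medskip
So, for $d\ge2$, the space $V_1$ contains generators of a compactly supported tight frame if and
only if the mask of $\phi_0$ satisfies (\ref{crit}). On the plane this is always decided by the
next theorem. A {\em cycle} is a periodic orbit of the map $x\mapsto M^*x$ on $\td$.

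\begin{theo}
Let $d\ge2$, and let $\phi$ be a refinable function for which the set
$Z=\{x\in\td:\ \Phi(x)=0\}\cup\{\nul\}$ is finite. Then $\phi$ generates a compactly supported tight
frame if and only if every cycle $C\subset Z$ satisfies one of the following conditions:

{\rm(i)} $\prod_{x\in C}|m_0(x)|<1$;

{\rm(ii)} $\prod_{x\in C}|m_0(x)|=1$, and $m_0(y)=0$ whenever $y\notin C$, $M^*y\in C$.
\label{cyc}
\end{theo}

{\tt Proof.} If the frame exists, then by (\ref{G}) there is a polynomial $G>0$ with $TG\le G$.
For $x\in C$ this means that
$$
G(M^*x)\ge|m_0(x)|^2G(x)+\sum_{y\ne x,\ M^*y=M^*x}|m_0(y)|^2G(y).
$$
Multiplying these inequalities over $C$, we get (i) or (ii).

Conversely, let $Z_0$ be the union of the cycles in $Z$ of type (ii), and let $\cJ_0$ be the ideal of
polynomials vanishing on $Z_0$. By (ii), $T\cJ_0\subset\cJ_0$, and $1-T^q1\in\cJ_0$ if $q$ is a common
multiple of the lengths of these cycles. So (\ref{crit}) will follow once we show that every
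eigenvalue $\beta$ of $T$ on $\cP\cap\cJ_0$ satisfies $|\beta|<1$.

Assume that $|\beta|\ge1$. Take a non-zero linear functional $\Lambda$ on $\cP\cap\cJ_0$ such that
$\Lambda(Tf)=\beta\Lambda(f)$. Extend it to $\cJ_0$ by $\Lambda(f)=\beta^{-j}\Lambda(T^jf)$, where $j$
is large. Set $g(x)=\sum_i\sin^2\pi x_i$. If $f$ vanishes on $Z$ to a sufficiently high order, then
$|f|\le C_fg\Phi$ by the {\L}ojasiewicz inequality. For such $f$, dominated convergence gives
$$
\int_{\td}|T^jf|\le C_f\int_{\td}T^j(g\Phi)=C_f\int_{\rd}g({M^*}^{-j}x)|\h\phi(x)|^2\,dx\longrightarrow0,
$$
so $\Lambda(f)=0$. Hence $\Lambda=\sum_{z\in Z}\Lambda_z$, where $\Lambda_z(f)$ is a linear
combination of derivatives of $f$ at $z$. For $z\in Z_0$, it contains no term of order zero.

Finite jets of a polynomial can be prescribed arbitrarily at finitely many points. Suppose that
$\Lambda_z\ne0$. Choose $f\in\cJ_0$ with $\Lambda_z(f)\ne0$ which vanishes to a high order at all points
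of $Z\cup{M^*}^{-1}Z$ other than $z$. Then $\Lambda(Tf)\ne0$, and $Tf$ vanishes to a high order on
$Z\setminus\{M^*z\}$. So $M^*z\in Z$ and $\Lambda_{M^*z}\ne0$. Repeating this, we find a point $z$ with
$\Lambda_z\ne0$ which lies on a cycle $C\subset Z$, say of length $N$.

Let $k$ be the order of $\Lambda_z$. Take $f$ such that $f(z+y)=H(y)+O(|y|^{k+1})$, where $H$ is a
homogeneous algebraic polynomial of degree $k$, and such that $f$ vanishes to a high order at the other points of
$Z\cup{M^*}^{-N}Z$. Then $T^Nf$ vanishes to a high order on $Z\setminus\{z\}$, and
$$
T^Nf(z+y)=\prod_{x\in C}|m_0(x)|^2\,H({M^*}^{-N}y)+O(|y|^{k+1}).
$$
Since $\Lambda(T^Nf)=\beta^N\Lambda(f)$, the number $\beta^N$ is an eigenvalue of the operator
$H\mapsto\prod_C|m_0|^2\,H({M^*}^{-N}\cdot)$. Therefore
$|\beta|^N\le\theta^{kN}\prod_C|m_0|^2$, with $\theta<1$ as in Section~3. The right-hand side is less
than $1$: in case (i) the product is less than $1$, and in case (ii) we have $k\ge1$. This is a
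contradiction. $\Diamond$

\medskip
The proof of sufficiency is also valid for $d=1$. There we have $Z=\{0\}$ for $\phi_0$, and (ii) follows
from $T\Phi(0)=\Phi(0)$ and $\Phi>0$. So every univariate MRA with a compactly supported scaling
function contains a compactly supported tight frame, in agreement with \cite{CHS}. On the plane
this is no longer true.

Let $d=2$, $M=2I_2$, $N\ge4$, and write $s=x_1+x_2$, $t=x_1-2x_2$. Let $v$ be a univariate
trigonometric polynomial with $v(0)=1$ and $0<v\le3$. Set
\begin{equation}
m_0(x)=v(x_1)\left(\frac{1+e^{2\pi is}}2\right)^N\left(\frac{1+e^{2\pi it}}2\right)^N.
\label{ex}
\end{equation}
For the corresponding refinable function,
\begin{equation}
|\h\phi(x)|=\left|\frac{\sin\pi s}{\pi s}\cdot\frac{\sin\pi t}{\pi t}\right|^N
\prod_{j\ge1}v(2^{-j}x_1).
\label{exphi}
\end{equation}
The infinite product is positive, analytic, and does not exceed a constant times $(1+|x_1|)^2$.
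Hence $\phi\in C^{N-4}$.

All the values $\h\phi(x+k)$, $k\in\mathbb Z^2$, vanish if and only if $s,t\in\mathbb Z$ and
$x\notin\mathbb Z^2$. So the zeros of $\Phi$ form one cycle $\{\xi,2\xi\}$, where
$\xi=(\frac13,\frac23)$. At each point of $Z$ we have $m_0(x)=v(x_1)$, and $m_0$ vanishes at the three
translates of this point by non-zero elements of $\Gamma$. The sum rules have order $N$. By
Theorem~\ref{cyc}, $\phi$ generates a compactly supported tight frame if and only if
$$
v(1/3)\,v(2/3)\le1.
$$

For $v(x_1)=1+\frac12\sin2\pi x_1$ this product is $13/16$. So there is a frame with $VM^{N-1}$
property, although the shifts of $\phi$ are not stable and $|m_0(\xi)|>1$ excludes the Unitary
Extension Principle. For $v(x_1)=2-\cos2\pi x_1$ the product is $25/4$. In this case neither a change of the
scaling function nor a passage to finer levels can help.

\begin{theo}
Let $\phi\in C^{N-4}(\mathbb R^2)$ be the refinable function with mask (\ref{ex}), where
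$v(x_1)=2-\cos2\pi x_1$. No finite set of compactly supported functions from $\bigcup_jV_j$
generates a tight wavelet frame.
\label{none}
\end{theo}

{\tt Proof.} Suppose that compactly supported $\psi^{(1)},\dots,\psi^{(r)}\in V_J$ generate a tight
frame. Then $\h\psi^{(\nu)}(2^Jx)=m_\nu(x)\h\phi(x)$ with measurable periodic $m_\nu$. Define $\Theta$
by (\ref{fund}). Clearly $\Theta(x)\ge|m_0(x)|^2\Theta(2x)$. By (\ref{t1}), almost everywhere
$$
\Theta(x)|\h\phi(x)|^2=\omega(x):=1-\sum_{\nu=1}^r\sum_{j<J}|\h\psi^{(\nu)}(2^jx)|^2.
$$
Convergence of the series forces $\h\psi^{(\nu)}(\nul)=0$. Each $|\h\psi^{(\nu)}|^2$ extends to an entire
function vanishing at the origin, so the series converges locally uniformly in $\mathbb C^2$. Hence
$\omega$ is analytic, and $\omega(\nul)=1$.

The points $(\frac13,-\frac13)$ and $(-\frac23,-\frac13)$ are congruent to $\xi$ modulo $\mathbb Z^2$.
Let $y$ be the local coordinate at either of them. By (\ref{exphi}), up to non-vanishing analytic factors,
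$|\h\phi|^2$ equals $(y_1-2y_2)^{2N}$ near the first point and $(y_1+y_2)^{2N}$ near the second.
Since $\Theta$ is periodic, both functions
$$
(y_1-2y_2)^{2N}\Theta(\xi+y),\qquad (y_1+y_2)^{2N}\Theta(\xi+y)
$$
coincide almost everywhere with analytic functions near $y=\nul$. The two linear forms are independent, so
comparison of the power series shows that the same is true for $\Theta(\xi+y)$. In particular,
$\Theta$ is essentially bounded near $\xi$.

On the other hand, $4\xi\equiv\xi$ modulo $\mathbb Z^2$, and $|m_0(\xi)m_0(2\xi)|=25/4$. Therefore
$\Theta(\xi+y/4)\ge2\,\Theta(\xi+y)$ for almost all small $y$. Iterating this inequality and using
boundedness, we find that $\Theta=0$ almost everywhere near $\xi$. Then $\omega\equiv0$ by analyticity,
which contradicts $\omega(\nul)=1$. $\Diamond$

\end{document}
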